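\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\WW}{\mathbf W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{On non-liftable Calabi-Yau threefolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
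\subjclass[2020]{Primary 14J32; Secondary 14G17, 14B12, 14F40}

\begin{abstract}
The projective Calabi-Yau threefolds that are known not to lift to
characteristic zero all come with a fibration or a birational contraction. We
construct, in characteristic $2$, two families of simply connected projective
Calabi-Yau threefolds of Picard number one that lift to no noetherian local ring
in which $2\ne0$. Their Hodge and de Rham cohomology and their miniversal
deformations are determined. The members of the first family are purely
inseparable quotients of smooth Fano threefolds and carry six linearly
independent regular $1$-forms.
\end{abstract}
\maketitle

By a Calabi-Yau threefold we shall mean a smooth projective threefold $X$ with
$\omega_X\cong\cO_X$ and $H^1(X,\cO_X)=H^2(X,\cO_X)=0$. In contrast to a
K3-surface, such a threefold need not lift to characteristic $0$. The first
example, due to Hirokado (cf.\ \cite{Hi}), has $b_2=41$, and the pencils of
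K3-surfaces of Schr\"oer and Ekedahl (cf.\ \cite{Sc} and \cite{Ek}) have
$b_2=23$. Further examples, some of which are only algebraic spaces, are to be
found in \cite{HIS}, \cite{Sch}, \cite{CvS} and \cite{CS}, and a projective one
in characteristic $5$ has recently been given in \cite{BCCO}. Each of them is
fibred over a curve or is obtained by resolving singularities, so the projective
ones have Picard number greater than $1$. What prevents a lifting to
characteristic $0$ is either that $b_3=0$ or that some exceptional curve cannot
be carried along.

This leaves open whether a Calabi-Yau threefold of Picard number one, which has
neither fibrations nor exceptional curves, always lifts. We shall show that it
does not. Throughout, $k$ is an algebraically closed field of characteristic $2$
and $\WW$ is its ring of Witt vectors.

\begin{Theorem}\label{A}
There is a Calabi-Yau threefold $X$ over $k$ with the following properties.
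\begin{enumerate}
\item $X$ is universally homeomorphic to a smooth intersection of a quadric and
a cubic in $\PP^5$. Its \'etale fundamental group is trivial, $b_2(X)=1$ and
$b_3(X)=40$.
\item If $X$ has a flat lifting to a noetherian local ring $\Lambda$ with
residue field $k$, then $2\Lambda=0$. More precisely, the hull of the
deformation functor of $X$ over $\WW$ is $k[[t_1,\dots,t_{20}]]$.
\end{enumerate}
\end{Theorem}

\begin{remark}
An example can be written down over $\FF_8$. If $c_0,c_1,c_2$ is a basis for
$\FF_8$ over $\FF_2$, we may take for $X$ the quotient of the threefold
\[
\sum_{j=0}^2c_j(x_{2j}^2+x_{2j}x_{2j+1}+x_{2j+1}^2)=
\sum_{j=0}^2c_jx_{2j}x_{2j+1}(x_{2j}+x_{2j+1})=0
\]
by the foliation defined by $D=\sum_ix_i^2\,\partial/\partial x_i$.
\end{remark}

The vector field $\sum_ix_i^p\,\partial/\partial x_i$ is the one used by
Hirokado, written in the homogeneous form of \cite[\S2]{Ek}. For $p=2$ it has
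square zero, and we use this twice. First, the variety $q=Dq=0$ is tangent to
$D$ for every quadratic form $q$, and for general $q$ it misses the
singularities of the foliation, so that the quotient needs no resolution.
Second, $D$ makes the homogeneous coordinate ring into a complex, from which the
cohomology of the quotient can be read off. Quartics $Df=0$ in $\PP^4$ give a
second family, with $b_2=1$ and $b_3=48$, and we shall treat the two together.

Van der Geer and Katsura have asked (cf.\ \cite{GK}) whether a Calabi-Yau
threefold can have non-zero regular $1$-forms. Our computation shows that the
number of independent such forms can be twice the dimension.

\begin{Theorem}\label{B}
For the threefold of Theorem \ref{A} the spaces $H^j(X,\Omega^1_X)$,
$j=0,\dots,3$, have dimensions $6$, $8$, $20$, $0$, and the spaces
$H^i_{DR}(X/k)$, $i=0,\dots,6$, have dimensions $1$, $6$, $7$, $40$, $7$, $6$,
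$1$. The global $1$-forms generate an ample invertible subsheaf of $\Omega^1_X$,
and $\Pic X\cong\ZZ\oplus(\ZZ/2)^6$.
\end{Theorem}

The obstruction to lifting will come from an ample line bundle $L$ with
$H^1(X,L^{-1})\ne0$. The relation between such bundles and inseparable covers is
well known (cf.\ \cite[II.6]{Ko}), and quotients by foliations in characteristic
$2$ were used by Maddock to produce irregular del Pezzo surfaces (cf.\
\cite{Ma}). For related pathologies of smooth Fano varieties see \cite{To} and
\cite{WW}. To pass from non-liftability modulo $4$ to the full statement of
Theorem \ref{A} we use a lemma from \cite[\S5]{Ek}.

Two limitations should be noted. We have no example of Picard number one in odd
characteristic. Furthermore, our $1$-forms are accounted for by the $2$-torsion
of the Picard group, a classical source of such forms, and we do not know
whether a Calabi-Yau threefold with torsion free Picard group can have any.

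\section{The quotient of projective space}

Put $S:=k[x_0,\dots,x_n]$ and $D:=\sum_ix_i^2\,\partial/\partial x_i$. As the
characteristic is $2$, $D$ commutes with each $\partial/\partial x_i$.
Furthermore $D^2$ is a derivation that kills the $x_i$, and so $D^2=0$. Since
$D$ raises degrees by one we obtain a complex $S_0\to S_1\to S_2\to\cdots$,
whose cohomology at $S_m$ will be denoted $H^m(S)$. The same notation will be
used for homogeneous ideals stable under $D$ and for their quotient rings.

\begin{lemma}\label{acyclic}
We have $H^0(S)=k$ and $H^m(S)=0$ for $m\ne0$.
\end{lemma}
\begin{proof}
The complex $S$ is the tensor product of the complexes $k[x_i]$, so it is enough
to consider one variable. There $Dx^{2j}=0$ and $Dx^{2j+1}=x^{2j+2}$.
\end{proof}

Acting on homogeneous rational functions, $D$ gives maps $\cO(m)\to\cO(m+1)$ on
$\PP^n$. For $y_i=x_i/x_0$ we have $Dy_i=x_0(y_i^2+y_i)$, and similarly on the
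other standard charts. Hence near any point of
\[
U:=\PP^n\setminus\PP^n(\FF_2)
\]
there is a regular function $y$ for which $e:=Dy$ generates $\cO(1)$. The
letters $y$ and $e$ will always denote such a pair. We let $Z$ be the quotient
of $U$ by $D$, that is, the variety with the same underlying space as $U$ and
with $\cO_Z:=\ker(D\colon\cO_U\to\cO_U(1))$. As $\cO_Z$ contains all squares,
the quotient map $\pi\colon U\to Z$ is a finite universal homeomorphism.
Finally, we put $L:=\ker(D\colon\cO_U(1)\to\cO_U(2))$.

\begin{lemma}\label{quotient}
Locally $\cO_U=\cO_Z\oplus\cO_Zy$, and $Z$ is smooth. The sheaf $L$ is a line
bundle on $Z$ with $\pi^*L=\cO_U(1)$, and for all $m$ there is an exact sequence
of vector bundles
\begin{equation}\label{basic}
0\to L^m\to\pi_*\cO_U(m)\xrightarrow{\ D\ }L^{m+1}\to0.
\end{equation}
\end{lemma}
\begin{proof}
As $De=0$, the vector field $\delta:=e^{-1}D$ satisfies $\delta^2=0$ and
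$\delta y=1$. A function $h$ can therefore be written uniquely as $a+by$ with
$a,b\in\cO_Z$, namely with $b=\delta h$ and $a=h+y\delta h$. Thus $\pi$ is
faithfully flat, and $Z$ is regular because $U$ is. The remaining statements
follow from the formula $D((a+by)e^m)=be^{m+1}$.
\end{proof}

\begin{proposition}\label{cotangent}
There are exact sequences of vector bundles on $Z$
\begin{gather}
0\to L^2\xrightarrow{\ \theta\ }\Omega^1_Z\to\cQ\to0,\label{first}\\
0\to\cQ\to(L^{-1})^{\oplus(n+1)}\to\pi_*\cO_U\to0,\label{second}
\end{gather}
where locally $\theta(e^2)=du$, with $u:=y^2\in\cO_Z$. In particular
$\omega_Z\cong L^{-n}$.
\end{proposition}
\begin{proof}
If $y$ is replaced by $a+by$, then $e$ is replaced by $be$ and $du$ by
$d(a^2+b^2u)=b^2du$, so $\theta$ is well defined. As
$\cO_U=\cO_Z[y]/(y^2-u)$ we have locally
\[
\Omega^1_U=(\pi^*\Omega^1_Z/\cO_U\,du)\oplus\cO_U\,dy.
\]
Both $\Omega^1_U$ and $\Omega^1_Z$ are locally free of rank $n$, and hence $du$
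has no zeros. Thus $\cQ:=\operatorname{coker}\theta$ is locally free of rank
$n-1$ and $\pi^*\cQ$ is a subbundle of $\Omega^1_U$.

If $h\in\cO_Z$, then $\partial h/\partial x_i$ is killed by $D$ and so lies in
$L^{-1}$. The derivation $h\mapsto(\partial h/\partial x_i)_i$ vanishes on $u$
and therefore induces a map $\alpha\colon\cQ\to(L^{-1})^{\oplus(n+1)}$. Its
pullback to $U$ is the composite of the inclusions of subbundles
$\pi^*\cQ\subset\Omega^1_U\subset\cO_U(-1)^{\oplus(n+1)}$, so $\alpha$ is itself
the inclusion of a subbundle.

Define $\beta\colon(L^{-1})^{\oplus(n+1)}\to\pi_*\cO_U$ by
$\beta((s_i))=\sum_is_ix_i$. Euler's formula gives $\beta\alpha=0$. Write
$x_i/e=a_i+b_iy$, so that $b_i=x_i^2/e^2$. At a point which is not
$\FF_2$-rational the vectors $(x_i)$ and $(x_i^2)$ are linearly independent, and
then so are $(a_i)$ and $(b_i)$. This means that $\beta$ is surjective, and a
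comparison of ranks shows that (\ref{second}) is exact.

Finally, $\det\pi_*\cO_U\cong L$ by (\ref{basic}), whence
$\omega_Z\cong L^2\otimes L^{-n-1}\otimes L^{-1}=L^{-n}$.
\end{proof}

\section{Two families of threefolds}\label{sec:families}

Our threefolds will be zero schemes of sections of a vector bundle $\cE$ on $Z$
of rank $n-3$ and determinant $L^n$. As $Z$ is not proper, we must make sure
that they stay away from the $\FF_2$-rational points.

\subsection{The case $n=5$}
We put $\cE:=\pi_*\cO_U(2)$, which by (\ref{basic}) has determinant $L^5$. A
quadratic form $q\in S_2$ is a section of $\cE$, and we let $X\subset Z$ be its
zero scheme. Let also
\[
Y:=\{q=Dq=0\}\subset\PP^5.
\]
If locally $q=(a+by)e^2$, then $Dq=be^3$ and $X$ is defined by $a=b=0$. Hence
$Y\cap U$ is the scheme-theoretic inverse image of $X$. We shall say that $q$ is
\emph{admissible} if its alternating matrix
$B:=(\partial^2q/\partial x_i\partial x_j)$ is invertible and $q$ has no zero in
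$\PP^5(\FF_2)$.

\begin{proposition}\label{sextic}
The admissible forms make up a non-empty open subset of $S_2$. If $q$ is
admissible, then $Y\subset U$, and both $Y$ and $X$ are smooth of dimension $3$.
\end{proposition}
\begin{proof}
Openness is clear. For the quadratic form of the introduction $B$ is the direct
sum of three invertible blocks. The value of that form at a non-zero vector of
$\FF_2^6$ is a non-empty sum of distinct $c_j$, and so it is admissible.

Let now $q$ be any admissible form. Then $Y\subset U$ by definition. The
gradient of $q$ is $Bx$ and, as $D$ commutes with partial derivatives, that of
$Dq$ is $Bx^{(2)}$, where $x^{(2)}:=(x_i^2)_i$. On $U$ the vectors $x$ and
$x^{(2)}$ are linearly independent, and $B$ is invertible, so $Y$ is smooth of
dimension $3$. As $Y\to X$ is finite and faithfully flat, the same is true of
$X$.
\end{proof}

\begin{remark}
The same pair of equations occurs, in any characteristic $p$, in
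\cite[\S3]{Ek}. There $q$ is the Pl\"ucker form, which is defined over $\FF_p$,
the complete intersection is singular at its rational points, and for $p=3$
Hirokado's threefold is a small resolution of it. An admissible form, on the
other hand, is never defined over $\FF_2$, by the theorem of Chevalley-Warning.
\end{remark}

\subsection{The case $n=4$}
This time we put $\cE:=L^4$. For a cubic form $f\in S_3$ the quartic $Df$ is a
section of $\cE$. We let $X\subset Z$ be its zero scheme and put
$Y:=\{Df=0\}\subset\PP^4$, so that $Y\cap U$ is again the inverse image of $X$.
We shall say that $f$ is \emph{admissible} if $Y\subset U$ and $X$ is smooth. We
do not ask that $Y$ be smooth.

\begin{proposition}\label{quartic}
The admissible forms make up a non-empty open subset of $S_3$.
\end{proposition}
\begin{proof}
At a vector $x\in\FF_2^5$ we have $Df(x)=3f(x)=f(x)$ by Euler's formula, so the
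condition $Y\subset U$ defines a non-empty open subset of $S_3$. Over it the $Y$
form a flat and proper family. Hence so do the $X$, and smoothness of $X$ is an
open condition.

Let $z$ be a closed point of $Z$ and let $\fm$ and $\fn$ be its ideals in
$\cO_Z$ and $\cO_U$ respectively. As $\cO_U/\fm\cO_U$ has length $2$ we have
$\fn^2\subset\fm\cO_U$ and thus $\fn^4\subset\fm^2\cO_U$. Now $S_3$ maps onto
$\cO_U(3)/\fn^4\cO_U(3)$, and so it follows from (\ref{basic}) that
$f\mapsto Df$ maps $S_3$ onto $L^4/\fm^2L^4$. Consequently the $f$ for which
$Df$ lies in $\fm^2L^4$ form a subspace of codimension $5$. Since $\dim Z=4$, a
general $f$ lies in none of these subspaces.
\end{proof}

From now on $X$ and $Y$ are associated to an admissible form, with $n=5$ or
$n=4$. We write $\pi$ and $L$ also for their restrictions to $Y$ and $X$, and
$\cN$ for the normal bundle of $X$ in $Z$.

\begin{proposition}\label{topology}
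\leavevmode
\begin{enumerate}
\item $X$ is a smooth connected projective threefold, $L$ is ample,
$\cN\cong\cE_{|X}$ and $\omega_X\cong\cO_X$.
\item The \'etale fundamental group of $X$ is trivial, $b_1(X)=0$ and
$b_2(X)=1$.
\item $\Pic X$ is the direct sum of $\ZZ L$ and of its $2$-torsion subgroup
$(\Pic X)[2]$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $\pi\colon Y\to X$ is finite and surjective and $\pi^*L=\cO_Y(1)$, $X$ is
proper and connected and $L$ is ample. The codimension of $X$ in $Z$ equals the
rank of $\cE$, so $\cN\cong\cE_{|X}$. Adjunction and Proposition
\ref{cotangent} then give $\omega_X\cong L^{-n}\otimes\det\cE_{|X}\cong\cO_X$.

A complete intersection of dimension $3$ in projective space, smooth or not, is
simply connected and its Picard group is generated by $\cO(1)$ (cf.\
\cite[XII, Cor.~3.5 and 3.7]{SGA2}). Furthermore, the weak Lefschetz theorem
gives $H^i(Y,\QQ_\ell)\cong H^i(\PP^n,\QQ_\ell)$ for $i\le2$; for $n=4$ this
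uses only that $\PP^4\setminus Y$ is smooth and affine. As $\pi$ is a universal
homeomorphism we get (ii). Finally, $\pi$ is finite and flat of degree $2$, so
taking norms shows that the kernel of $\Pic X\to\Pic Y=\ZZ$ is killed by $2$.
This gives (iii).
\end{proof}

\section{Hodge cohomology}

\subsection{The powers of $L$}
Let $I\subset S$ be the ideal generated by $q$ and $Dq$ when $n=5$, and by $Df$
when $n=4$. It is stable under $D$, and we put $R:=S/I$. As $Y$ is a complete
intersection of dimension $3$ we have, for all $m$,
\begin{equation}\label{ci}
H^0(Y,\cO_Y(m))=R_m,\qquad H^1(Y,\cO_Y(m))=H^2(Y,\cO_Y(m))=0.
\end{equation}

\begin{lemma}\label{ring}
$H^m(R)$ is one-dimensional for $m=0,3$ and zero otherwise.
\end{lemma}
\begin{proof}
By Lemma \ref{acyclic} and the long exact sequence associated to
$0\to I\to S\to R\to0$, it is enough to show that $H^m(I)$ is one-dimensional
for $m=4$ and zero otherwise. When $n=4$, multiplication by $Df$ is an
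isomorphism of complexes $S(-4)\to I$, and we are done.

When $n=5$ we make $K:=S(-2)\oplus S(-3)$ into a complex by putting
$D(a,b):=(Da,a+Db)$. It is acyclic, for if $D(a,b)=0$ then $a=Db$ and
$(a,b)=D(b,0)$. Consider the Koszul sequence
\[
0\to S(-5)\to K\to I\to0,
\]
with maps $c\mapsto(cDq,cq)$ and $(a,b)\mapsto aq+bDq$. Both maps commute with
the differentials. Hence $H^m(I)\cong H^{m+1}(S(-5))=H^{m-4}(S)$, and we apply
Lemma \ref{acyclic} once more.
\end{proof}

We put $r:=20$ if $n=5$ and $r:=24$ if $n=4$.

\begin{proposition}\label{powers}
\leavevmode
\begin{enumerate}
\item For all $m$ we have $H^0(X,L^m)=\ker(D\colon R_m\to R_{m+1})$ and
\[
H^1(X,L^m)\cong H^{m+1}(R),\qquad H^2(X,L^m)\cong H^{m+2}(R).
\]
In particular $X$ is a Calabi-Yau threefold.
\item We have the following dimensions.
\[
\begin{array}{|c||c|c|c|c|}
\hline
 &h^0&h^1&h^2&h^3\\
\hline\hline
L^{-1}&0&1&0&0\\
L&0&0&1&0\\
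L^2&n+1&1&0&0\\
\cN&r&0&0&0\\
\hline
\end{array}
\]
The sections of $L^2$ are the squares of the linear forms.
\item The map to $H^0(X,\cN)$ from $S_2$ (when $n=5$), respectively from
$D(S_3)$ (when $n=4$), is surjective.
\end{enumerate}
\end{proposition}
\begin{proof}
The restriction of (\ref{basic}) to $X$ is an exact sequence
\[
0\to L^m\to\pi_*\cO_Y(m)\to L^{m+1}\to0.
\]
By (\ref{ci}) its long exact sequence breaks up into
\[
0\to H^0(X,L^m)\to R_m\xrightarrow{\ D\ }H^0(X,L^{m+1})\to H^1(X,L^m)\to0
\]
and an isomorphism $H^1(X,L^{m+1})\cong H^2(X,L^m)$. This proves the formulas of
(i), and for $m=0$ they give $H^1(X,\cO_X)=H^2(X,\cO_X)=0$ by Lemma \ref{ring}.

In the first three rows of the table the entries $h^1$ and $h^2$ come from (i)
and Lemma \ref{ring}. As $H^1(R)=0$ we have $H^0(X,L)=D(R_0)=0$, so that $D$ is
injective on $R_1$. As $H^2(R)=0$ we then find that $H^0(X,L^2)=D(R_1)$ has the
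basis $x_0^2,\dots,x_n^2$. The entries $h^3$ follow by Serre duality.

If $n=5$, then $\cN=\pi_*\cO_Y(2)$. Its space of sections is $R_2=S_2/kq$, of
dimension $20$, and it has no higher cohomology by (\ref{ci}) and the fact that
$\omega_Y=\cO_Y(-1)$. If $n=4$, then $\cN=L^4$. It has no higher cohomology by
(i) and duality, and $H^0(X,L^4)=D(R_3)$ as $H^4(R)=0$. Here $D(R_2)$ has
dimension $15-5=10$, so the kernel of $D$ on $R_3$ has dimension $11$ and
$D(R_3)$ has dimension $35-11=24$. This gives the last row as well as (iii).
\end{proof}

\subsection{Differential forms}
We begin with the restriction to $X$ of the cotangent bundle of $Z$.

\begin{lemma}\label{ambient}
The spaces $H^j(X,\Omega^1_{Z|X})$, $j=0,\dots,3$, have dimensions $n+1$, $n+3$,
$0$, $0$, and $\theta$ induces an isomorphism
$H^0(X,L^2)\cong H^0(X,\Omega^1_{Z|X})$.
\end{lemma}
\begin{proof}
Restrict (\ref{second}) to $X$. By Proposition \ref{powers} the middle term has
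cohomology only in degree $1$, where it has dimension $n+1$. By (\ref{ci}) the
last term has a one-dimensional $H^0$ and no $H^1$ or $H^2$. Hence $\cQ_{|X}$
has cohomology only in degree $1$, where it has dimension $n+2$. The lemma now
follows from the restriction of (\ref{first}) and the row for $L^2$ in
Proposition \ref{powers}.
\end{proof}

\begin{theorem}\label{hodge}
\leavevmode
\begin{enumerate}
\item The numbers $h^{ij}=\dim H^j(X,\Omega^i_X)$ are
\[
\begin{array}{|c||c|c|c|c|}
\hline
3&1&0&n+1&1\\
2&0&r&n+3&0\\
1&0&n+3&r&0\\
0&1&n+1&0&1\\
\hline\hline
j/i&0&1&2&3\\
\hline
\end{array}
\]
and $b_3(X)=2r$.
\item The global $1$-forms on $X$ are the restrictions of the $\theta(\ell^2)$,
$\ell\in S_1$. They are closed and generate a subsheaf of $\Omega^1_X$
isomorphic to $L^2$.
\item $\Pic X\cong\ZZ\oplus(\ZZ/2)^{n+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{powers} and Serre duality, $\cN^\vee$ has cohomology only in
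degree $3$, where it has dimension $r$. The conormal sequence
\[
0\to\cN^\vee\to\Omega^1_{Z|X}\to\Omega^1_X\to0
\]
and Lemma \ref{ambient} then give
$H^j(X,\Omega^1_X)\cong H^j(X,\Omega^1_{Z|X})$ for $j=0,1$, as well as
$H^2(X,\Omega^1_X)\cong H^3(X,\cN^\vee)$ and $H^3(X,\Omega^1_X)=0$. The rest of
the table follows by duality. The $\ell$-adic Euler characteristic of $X$ equals
$\sum(-1)^{i+j}h^{ij}=4-2r$. By Proposition \ref{topology} it also equals
$4-b_3(X)$, which proves (i).

The description of the global $1$-forms follows from the same isomorphism, Lemma
\ref{ambient} and Proposition \ref{powers}. The sections $x_i^2$ generate $L^2$,
and the map $L^2\to\Omega^1_X$ is non-zero and hence injective, so the forms
generate a copy of $L^2$. Writing locally $\ell=(a+by)e$ we get
\[
\theta(\ell^2)=(a^2+b^2u)\,du,
\]
which is closed. This proves (ii).

The Cartier operator $C$ satisfies $C(du)=0$ and $C(u\,du)=du$, and therefore
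\[
C(\theta(\ell^2))=b\,du=\theta(D\ell).
\]
Thus $\theta(\ell^2)$ is fixed by $C$ precisely when $D\ell=\ell^2$, that is,
when the coefficients of $\ell$ lie in $\FF_2$. The group $(\Pic X)[2]$ is
isomorphic to the group of global closed $1$-forms fixed by $C$ (cf.\
\cite[Prop.~III.4.14]{Mi}), so (iii) follows from Proposition \ref{topology}.
\end{proof}

\begin{remark}
It follows from (ii) that the tangent bundle of $X$ is not slope semistable.
When $n=5$, $X$ is moreover rationally chain connected, being the image of the
smooth Fano threefold $Y$ (cf.\ \cite[V.2]{Ko}).
\end{remark}

\section{Deformations}

Let $A$ be the hull of the deformation functor of $X$ on Artinian local
$\WW$-algebras with residue field $k$. Then $A/2A$ is the hull for deformations
over $k$-algebras. Although $H^2(X,T_X)$ has dimension $n+3$, these deformations
are unobstructed.

\begin{proposition}\label{smooth}
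We have $A/2A\cong k[[t_1,\dots,t_r]]$.
\end{proposition}
\begin{proof}
By Lemma \ref{ambient} and Serre duality, $H^0(X,T_{Z|X})=H^1(X,T_{Z|X})=0$.
Hence the boundary map $H^0(X,\cN)\to H^1(X,T_X)$ is an isomorphism, and $A/2A$
is a quotient of a power series ring in $r$ variables.

Letting the admissible form vary, we obtain a smooth and proper family of
subvarieties of $Z$ over an open subset of $S_2$, respectively $S_3$. Its
Kodaira-Spencer map at $X$ is the natural map from $S_2$, respectively $S_3$, to
$H^0(X,\cN)$, followed by the boundary map. By Proposition \ref{powers} (iii) it
is surjective. Restricting the family to a suitable affine subspace, we get a
deformation of $X$ over $k[[t_1,\dots,t_r]]$ whose Kodaira-Spencer map is
bijective. The corresponding map $A/2A\to k[[t_1,\dots,t_r]]$ is surjective on
cotangent spaces, hence surjective, and is an isomorphism for reasons of
dimension.
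\end{proof}

\begin{proposition}\label{mod4}
$X$ does not lift to $\WW/4$.
\end{proposition}
\begin{proof}
By \cite[Cor.~2.8]{DI}, if a smooth projective variety of dimension $d$ over a
perfect field of characteristic $p$ lifts to the Witt vectors of length two,
then $H^j(\Omega^i\otimes M^{-1})=0$ for every ample line bundle $M$ and
$i+j<\min(d,p)$. A lifting of $X$ would thus give $H^1(X,L^{-1})=0$, which
contradicts Proposition \ref{powers}.
\end{proof}

The next lemma is taken from \cite[\S5]{Ek}; we include the short argument.

\begin{lemma}\label{dichotomy}
Let $A'$ be a complete noetherian local $\WW$-algebra with residue field $k$
such that $A'/2A'$ is a power series ring over $k$. If $2A'\ne0$, then there is
a $\WW$-algebra homomorphism $A'\to\WW/4$.
\end{lemma}
\begin{proof}
Lifting the variables, write $A'=P/J$ with $P=\WW[[t_1,\dots,t_s]]$ and
$J\subset2P$. Then $J=2J'$ for an ideal $J'$, which is proper as $2A'\ne0$.
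Hence $J\subset(4,t_1,\dots,t_s)$, and we may send the $t_i$ to $0$.
\end{proof}

\begin{theorem}\label{hull}
We have $A\cong k[[t_1,\dots,t_r]]$. If $X$ has a flat lifting to a noetherian
local ring $\Lambda$ with residue field $k$, then $2\Lambda=0$.
\end{theorem}
\begin{proof}
A homomorphism $A\to\WW/4$ would give a lifting of $X$ to $\WW/4$, so the first
statement follows from Propositions \ref{smooth} and \ref{mod4} and Lemma
\ref{dichotomy}. As $k$ is perfect, each $\Lambda/\fm_\Lambda^j$ is a
$\WW$-algebra. A lifting of $X$ to it is induced by a homomorphism from $A$, and
hence $2\in\fm_\Lambda^j$. This holds for all $j$, so $2=0$ in $\Lambda$ by
Krull's intersection theorem.
\end{proof}

\begin{remark}
That $X$ has no smooth proper lifting to a complete discrete valuation ring of
characteristic $0$ can also be seen directly, by an argument of the kind used
for Fano varieties in \cite{To}. As $H^2(X,\cO_X)=0$, the bundle $L$ would lift.
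By Kodaira vanishing its space of sections on the generic fibre would have
dimension $\chi(X,L)=1$. This is impossible by semicontinuity, as $H^0(X,L)=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{A}]
Let $X$ be associated to an admissible quadratic form. It is a Calabi-Yau
threefold by Proposition \ref{powers}. The first part of the theorem is
contained in Propositions \ref{sextic} and \ref{topology} and Theorem
\ref{hodge}, and the second is Theorem \ref{hull}.
\end{proof}

\section{de Rham and crystalline cohomology}

The obstruction to lifting modulo $4$ also supplies the one piece of information
that is still needed to determine the de Rham cohomology.

\begin{proposition}\label{deRham}
The spaces $H^i_{DR}(X/k)$, $i=0,\dots,6$, have dimensions
\[
1,\quad n+1,\quad n+2,\quad 2r,\quad n+2,\quad n+1,\quad 1.
\]
In particular the Hodge to de Rham spectral sequence does not degenerate. The
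crystalline cohomology group $H^3(X/\WW)$ is free of rank $2r$.
\end{proposition}
\begin{proof}
Put $d_i:=\dim H^i_{DR}(X/k)$ and let $\tau_i$ be the minimal number of
generators of the torsion of $H^i(X/\WW)$. The universal coefficient formula
reads $d_i=b_i+\tau_i+\tau_{i+1}$, and $\tau_1=0$. As $H^1(X,\cO_X)=0$ and all
global $1$-forms are closed, we have $d_1=n+1$. Hence $\tau_2=n+1$ and
$d_2=n+2+\tau_3$.

For an upper bound we use the conjugate spectral sequence
\[
E_2^{ab}=H^a(X',\Omega^b_{X'})\Longrightarrow H^{a+b}_{DR}(X/k),
\]
where $X'$ is the Frobenius twist of $X$. By Theorem \ref{hodge} its only
non-zero term in total degree $2$ is $E_2^{11}$, of dimension $n+3$. By
\cite[Thm.~3.5]{DI} the differential $E_2^{11}\to E_2^{30}$ is, up to sign, the
product with the class in $\Ext^2(\Omega^1_{X'},\cO_{X'})$ that obstructs the
lifting of $X'$ to $\WW/4$. That class is non-zero by Proposition \ref{mod4}. As
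$\omega_{X'}$ is trivial, the pairing
\[
H^1(X',\Omega^1_{X'})\times\Ext^2(\Omega^1_{X'},\cO_{X'})\to H^3(X',\cO_{X'})
\]
is perfect, and so the differential is non-zero. Thus $d_2\le n+2$, which forces
$d_2=n+2$ and $\tau_3=0$. The remaining $d_i$ are given by Poincar\'e duality
and the fact that the Euler characteristic is $4-2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
This is the case $n=5$ of Theorem \ref{hodge} and Proposition \ref{deRham}.
\end{proof}

\begin{thebibliography}{BCCO}

\bibitem[BCCO]{BCCO}
D.~Burek, T.~Chmiel, S.~Cynk and M.~Oczko, \emph{A projective Calabi--Yau
threefold in characteristic 5 non-liftable to characteristic 0},
arXiv:2611.15943.

\bibitem[CS]{CS}
S.~Cynk and M.~Sch\"utt, \emph{Non-liftable Calabi--Yau spaces}, Ark.\ Mat.\
\textbf{50} (2012).

\bibitem[CvS]{CvS}
S.~Cynk and D.~van Straten, \emph{Small resolutions and non-liftable Calabi--Yau
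threefolds}, Manuscripta Math.\ \textbf{130} (2009).

\bibitem[DI]{DI}
P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition
du complexe de de Rham}, Invent.\ Math.\ \textbf{89} (1987).

\bibitem[Ek]{Ek}
T.~Ekedahl, \emph{On non-liftable Calabi-Yau threefolds}, arXiv:math/0306435.

\bibitem[GK]{GK}
G.~van der Geer and T.~Katsura, \emph{On the height of Calabi-Yau varieties in
positive characteristic}, Doc.\ Math.\ \textbf{8} (2003).

\bibitem[Hi]{Hi}
M.~Hirokado, \emph{A non-liftable Calabi-Yau threefold in characteristic 3},
Tohoku Math.\ J.\ \textbf{51} (1999).

\bibitem[HIS]{HIS}
M.~Hirokado, H.~Ito and N.~Saito, \emph{Calabi--Yau threefolds arising from
fiber products of rational quasi-elliptic surfaces, I}, Ark.\ Mat.\ \textbf{45}
(2007).

\bibitem[Ko]{Ko}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ma]{Ma}
Z.~Maddock, \emph{Regular del Pezzo surfaces with irregularity}, J.\ Algebraic
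Geom.\ \textbf{25} (2016).

\bibitem[Mi]{Mi}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Sch]{Sch}
C.~Schoen, \emph{Desingularized fiber products of semi-stable elliptic surfaces
with vanishing third Betti number}, Compos.\ Math.\ \textbf{145} (2009).

\bibitem[Sc]{Sc}
S.~Schr\"oer, \emph{Some Calabi--Yau threefolds with obstructed deformations
over the Witt vectors}, Compos.\ Math.\ \textbf{140} (2004).

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[To]{To}
B.~Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and
terminal singularities that are not Cohen--Macaulay}, J.\ Algebraic Geom.\
\textbf{28} (2019).

\bibitem[WW]{WW}
J.~Waldron and J.~Witaszek, \emph{An irregular smooth Fano fourfold in positive
characteristic}, arXiv:2609.29924.

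\end{thebibliography}
\end{document}
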